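# Removing the parameters from the existence problem for parameterized differential Galois extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** León Sánchez and Nagloo proved that parameterized strongly normal extensions exist when the constant field $k$ is existentially closed in the base field *as a differential field*. For equations on algebraic groups with one parameter, we show that existential closedness *as a field* suffices. In fact, every ordinary strongly normal extension lies in a parameterized one. With any number of parameters, this holds exactly when $k$ has injective dimension at most one over its ring of linear differential operators. For arbitrary $k$, semisimple equations need no differential hypothesis, and reductive equations need only a linear one. We also determine the constant fields over which parameterized Picard–Vessiot extensions always exist, and show that Wibmer's existence theorem fails for two parameters.

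## 1. Introduction

All fields have characteristic zero. Let $K$ carry commuting derivations $\mathcal D=\{D_1,\dots,D_r\}$, with $r\ge1$, and $\Delta=\{\delta_1,\dots,\delta_n\}$. Then $k=K^{\mathcal D}$ is a $\Delta$-field. Let $G$ be an algebraic group over $k$, not necessarily linear. Consider a logarithmic equation
$$(D_jy)\,y^{-1}=a_j\in \operatorname{Lie}(G)\otimes_kK\qquad(1\le j\le r),\tag{$\star$}$$
assumed integrable, that is, solvable in some $\mathcal D\cup\Delta$-extension of $K$.

* An *SN (strongly normal) extension* for $(\star)$ is a $\mathcal D$-field $E=K(\alpha)$, where $\alpha$ solves $(\star)$ and $E^{\mathcal D}=k$. This notion ignores $\Delta$.
* A *PSN (parameterized strongly normal) extension* is a $\mathcal D\cup\Delta$-field $L=K\langle\alpha\rangle_\Delta$, where $\alpha$ solves $(\star)$ and $L^{\mathcal D}=k$.

For $G=\mathrm{GL}_m$ these are Picard–Vessiot (PV) and parameterized Picard–Vessiot (PPV) extensions. We write e.c. for "existentially closed".

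### Previous results

Cassidy and Singer [CS] constructed PPV extensions when $k$ is $\Delta$-closed. The best later existence results known to me are the following.

1. PSN extensions exist if $(k,\Delta)$ is e.c. in $(K,\Delta)$. This is the main theorem of León Sánchez and Nagloo [LN, Theorem 5.4], which also allows $\Delta$-algebraic groups. The linear case is due to Gillet, Gorchinskiy and Ovchinnikov [GGO]. They also allow other lifts of $\Delta$ to $K$, and deduce that e.c. as a field suffices when $\mathcal D$ is a basis of $\operatorname{Der}(K/k)$.
2. For $n=1$, PPV extensions exist if $k$ is algebraically closed (Wibmer [W]). More generally, PSN extensions exist if $k$ is differentially closed for $n-1$ of the parameters [LN, Theorem 3.10].
3. Let $r=n=1$, and let $k$ be differentially large, bounded and e.c. in $K$. Then there is a PPV extension in which $k$ is e.c. (León Sánchez and Pillay [LP]).

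Here *bounded* means having finitely many extensions of each degree. *Differentially large* means large, and differentially e.c. in every differential extension in which it is e.c. as a field.

We use two results without parameters.

**Fact A** (Kamensky–Pillay [KP]; in general, [LN, Theorem 5.4] with $\Delta=\emptyset$). *If $k$ is e.c. in $K$ as a field, then $(\star)$ has an SN extension.*

**Fact B** [KP]. *If moreover $r=1$ and $k$ is large and bounded, then every linear system has a PV extension in which $k$ is e.c. as a field.*

### New results

Let $R=k[\Delta]$ be the ring of linear differential operators over $k$. It is a Noetherian domain, and $k$ is a left $R$-module. Consider the condition
$$\operatorname{Ext}^2_R(M,k)=0\quad\text{for all left $R$-modules }M.\tag{H}$$
**Condition (H) always holds when $n\le1$.** It also holds if $k$ is differentially closed, or differentially large, for all or all but one of the parameters (Lemma 11).

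Call $k$ *pure* in $K$ if every finite system of inhomogeneous *linear* $\Delta$-equations over $k$ that is solvable in $K$ is solvable in $k$.

Let $\mathfrak{gal}$ be the Lie algebra of the ordinary Galois group of $(\star)$ over $K\bar k$. Write $\operatorname{Der}_{\mathcal D}(F/K)$ for the $K$-derivations of a $\mathcal D$-field $F$ that commute with $\mathcal D$. For an SN extension $E$, the Lie algebra $\operatorname{Der}_{\mathcal D}(E/K)$ is a $k$-form of $\mathfrak{gal}$.

**Theorem 1.** *Assume one of the following:*

* *(a) $k$ satisfies (H), for example $n=1$;*
* *(b) $\mathfrak{gal}$ is semisimple;*
* *(c) $\mathfrak{gal}$ is reductive (semisimple $\oplus$ abelian), and $k$ is pure in $K$.*

*Then every SN extension $E$ for $(\star)$ lies in a PSN extension $L$, and $L$ lies in a purely transcendental extension of $E$. In particular, a PSN extension exists whenever $k$ is e.c. in $K$ as a field.*

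The algebra $\mathfrak{gal}$ is reductive for all commutative $G$, including abelian varieties, and for all completely reducible linear systems.

The weakening matters for very simple fields. Take $K=\mathbb Q(t,x,\log x,x^t)$ with $D=\partial_x$ and $\delta=\partial_t$. It is purely transcendental over $k=\mathbb Q(t)$, so Theorem 1 applies to every equation $(\star)$. However, the system
$$x\,\delta l=\delta x,\qquad \delta z=(l+t\,\delta l)z,\qquad xlz\ne0$$
in unknowns $x,l,z$ has no solution in $k$. It has one in $K$, even after replacing $\delta$ by any $\delta+gD$. So none of results 1–3 applies.

Condition (H) is exactly the right one.

**Theorem 2.** *For a $\Delta$-field $k$ the following are equivalent, where $K$ ranges over $\mathcal D\cup\Delta$-fields with $K^{\mathcal D}=k$.*

1. *$k$ satisfies (H).*
2. *Every SN extension for every equation $(\star)$ lies in a PSN extension.*
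3. *Whenever $k$ is e.c. in $K$ as a field, every equation $(\star)$ has a PSN extension.*
4. *Whenever $K/k$ is purely transcendental, every equation $(\star)$ on $\mathbb G_a$ has a PSN extension.*

We also obtain the exact form of the existence theorems of Cassidy–Singer and Wibmer for differential systems.

**Theorem 3.** *Every integrable linear system over every $K$ with $K^{\mathcal D}=k$ has a PPV extension if and only if $k$ satisfies (H) and every finite extension of $k$ has trivial Brauer group.*

Thus, with one parameter, PPV extensions exist over *every* field with constants $\mathbb C(t)$ or $\mathbb C((t))$.

**Corollary 4.** *Let $r=1$. Suppose that $k$ satisfies (H) and, as a field, is large, bounded and e.c. in $K$. Then every linear system has a PPV extension in which $k$ is e.c. as a field.*

This follows from Fact B and Theorem 1, since an infinite field is e.c. in its purely transcendental extensions. It contains result 3 and extends it to any $n$. For $n=1$, it gives formally real PPV extensions whenever $K$ is formally real and $k$ is real closed, whatever the derivation on $k$.

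The natural further weakenings are false.

**Theorem 5.** *Let $r=1$. In each of the following situations there is an equation with no PSN extension.*

1. *Any $n\ge2$, $k=\overline{\mathbb Q(t_1,\dots,t_n)}$, and $G=\mathbb G_a$ or $\mathrm{GL}_2$, for a suitable $K$ such that $(k,\Delta')$ is e.c. in $(K,\Delta')$ for every proper subset $\Delta'\subset\Delta$.*
2. *$n=2$, $k=\mathbb C$, and a suitable unipotent $G$, for a suitable $K$ in which $k$ is pure.*
3. *$n=1$, $k=\overline{\mathbb Q(t)}$, $K=k(u)$, and the $\Delta$-algebraic group $G=\{y:\delta y=0\}$.*

By part 1, Wibmer's theorem fails for two parameters. By part 2, reductivity cannot be dropped from Theorem 1(c). By part 3, Theorem 1 does not hold for all the $\Delta$-algebraic groups allowed in [LN]. Proposition 13 extends it to such groups under a condition on cosets.

**Method.** We first lift each $\delta_i$ separately by adjoining iterated primitives, and then remove the curvature of the lifts. Order-by-order prolongation appears in [W], and correction of curvature appears in work on isomonodromy [GO]. The reduction to a Cartan subalgebra is modelled on Springer's argument in nonabelian Galois cohomology [Se, III.2.4]. Standard facts on Lie algebras are in [B].

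## 2. Lifting each derivation

Fix an SN extension $E=K(\alpha)$. A derivation $\eta$ of a field $F\supseteq K$ that preserves $K$ acts on $\Omega_{F/K}$ by the Lie derivative $\mathcal L_\eta$, and
$$(\mathcal L_\eta\omega)(\xi)=\eta(\omega(\xi))-\omega([\eta,\xi])\qquad(\xi\in\operatorname{Der}(F/K)).\tag{1}$$

**Lemma 6.** *$\operatorname{Der}(E/K)$ has an $E$-basis $\xi_1,\dots,\xi_d$ commuting with $\mathcal D$.*

*Proof.* On the structure sheaf of $G_K$, let $\tilde D_j$ be the sum of $D_j$ acting on coefficients and the right-invariant vector field $a_j$. Equation $(\star)$ says that $\alpha^*\tilde D_j=D_j\alpha^*$. Both summands kill every left-invariant 1-form $\omega$ defined over $k$. Hence $\mathcal L_{D_j}\alpha^*\omega=0$.

The forms $\alpha^*\omega$ span $\Omega_{E/K}$, since $E=K(\alpha)$. Choose a basis among them. By (1), the dual basis commutes with $\mathcal D$. ∎

A *lift* on a $\mathcal D$-field $L\supseteq K$ is a tuple $\partial=(\partial_1,\dots,\partial_n)$ of derivations of $L$ that extend the $\delta_i$ and commute with $\mathcal D$. They need not commute with each other.

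**Proposition 7.** *There are $\mathcal D$-fields $E=L_0\subseteq L_1\subseteq\cdots$, each finitely generated over $K$ as a field, such that $L=\bigcup L_N$ and $\mathfrak h=\operatorname{Der}_{\mathcal D}(L/K)$ have the following properties.*

1. *$L^{\mathcal D}=k$, and $L$ lies in a purely transcendental extension of $E$.*
2. *Lifts on $L$ exist, and $L_{N+1}=L_N(\partial_1L_N,\dots,\partial_nL_N)$ for every lift.*
3. *$\mathfrak h$ preserves each $L_N$. Its image $\mathfrak h_N$ in $\operatorname{Der}(L_N/K)$ satisfies $L_N\otimes_k\mathfrak h_N=\operatorname{Der}(L_N/K)$. Moreover $\mathfrak h_0=\operatorname{Der}_{\mathcal D}(E/K)$ and $\mathfrak h=\varprojlim\mathfrak h_N$.*

*Proof.* **Adjoining primitives.** Call a tuple $(b_j)$ in a $\mathcal D$-field $F$ *closed* if $D_ib_j=D_jb_i$ for all $i,j$. Call it *exact* if $b_j=D_jv$ for some $v\in F$ and all $j$. If it is closed but not exact, adjoin a transcendental $u$ with $D_ju=b_j$.

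This adds no constants. Indeed, let $p/q$ be constant, with $p,q\in F[u]$ coprime and $q$ monic. Then $q\mid D_jq$, so $D_jq=0$ by degree, and $D_jp=0$. A polynomial of degree $m>0$ killed by $\mathcal D$ has constant leading coefficient, so we may take it to be $u^m+cu^{m-1}+\cdots$. Then $b_j=D_j(-c/m)$, a contradiction.

Iterating transfinitely gives a purely transcendental extension $\hat E=E(u_\lambda:\lambda<\Lambda)$ with constants $k$, in which every closed tuple is exact. Here $D_ju_\lambda$ lies in $E_\lambda=E(u_{\lambda'}:\lambda'<\lambda)$. We have the following extension property.

> (X) Every derivation $\eta:E_\lambda\to\hat E$ commuting with $\mathcal D$ extends to a derivation of $\hat E$ commuting with $\mathcal D$.

To see this, note that $(\eta D_ju_\lambda)_j$ is closed. Define $\eta u_\lambda$ to be a primitive of it, and continue by transfinite induction.

**Lifting $\delta_i$.** Extend $\delta_i$ to any derivation $\eta$ of $E$. The commutator $[D_j,\eta]$ vanishes on $K$, so $[D_j,\eta]=\sum_pb_{jp}\xi_p$ with $b_{jp}\in E$. By the Jacobi identity each $(b_{jp})_j$ is closed, so it has a primitive $v_p\in\hat E$. The derivation $\eta-\sum_p v_p\xi_p:E\to\hat E$ commutes with $\mathcal D$. Extend it by (X) to a derivation $\partial_i$ of $\hat E$.

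Define the $L_N$ by the formula in (2). They are finitely generated over $K$ and stable under $\mathcal D$, and (1) holds.

**Stability.** Let $F$ be $L$ or $\hat E$. We claim that every $\xi\in\operatorname{Der}_{\mathcal D}(F/K)$ preserves every $L_N$. Write $\xi|_E=\sum c_p\xi_p$ with $c_p\in F$. Commutation with $\mathcal D$ forces $c_p\in k$, which settles $N=0$. The inductive step follows from
$$\xi\partial_ix=\partial_i\xi x+[\xi,\partial_i]x,\qquad [\xi,\partial_i]\in\operatorname{Der}_{\mathcal D}(F/K).$$
Two lifts differ by elements of $\mathfrak h$, so (2) holds for all lifts. The claim also gives $\mathfrak h=\varprojlim\mathfrak h_N$. Together with (X), it gives $\mathfrak h_0=\operatorname{Der}_{\mathcal D}(E/K)$.

**Spanning.** The map $L_N\otimes_k\mathfrak h_N\to\operatorname{Der}(L_N/K)$ is injective. Otherwise, take a shortest relation among $k$-independent elements, with one coefficient equal to $1$. Bracketing with the $D_j$ shows that its coefficients lie in $k$, which is absurd.

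For surjectivity, we show that no nonzero $\omega\in\Omega_{L_N/K}$ vanishes on $\mathfrak h$. The form $\omega$ remains nonzero in
$$\Omega_{\hat E/K}=(\hat E\otimes_E\Omega_{E/K})\oplus\bigoplus_\lambda\hat E\,du_\lambda .$$
If some $du_\lambda$ occurs in $\omega$, take the largest such $\lambda$. The derivation $\partial/\partial u_\lambda$ of $E_{\lambda+1}$ commutes with $\mathcal D$, and we extend it by (X). If none occurs, extend a suitable $\xi_p$. In either case, restriction to $L$ gives $\xi\in\mathfrak h$ with $\omega(\xi)\neq0$. ∎

If some lift consists of commuting derivations, it makes $L$ a PSN extension. With Fact A, this already proves Theorem 1 for $n=1$. In general it remains to find a commuting lift.

## 3. Proof of Theorem 1(a)

The Lie algebras $\mathfrak h_N$ are finite-dimensional over $k$. Give them the discrete topology, and give $\mathfrak h$ the inverse limit topology. Closed subspaces of $\mathfrak h$, and their quotients by closed subspaces, are again pro-finite-dimensional. Each such space $V$ equals $\operatorname{Hom}_k(V^\vee,k)$, where $V^\vee$ is its continuous dual.

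For a lift $\partial$, put
$$\nabla_i=[\partial_i,\,\cdot\,]:\mathfrak h\to\mathfrak h,\qquad \kappa_{ij}=[\partial_i,\partial_j]\in\mathfrak h .$$
Each $\nabla_i$ is a derivation of the bracket, and it is continuous because $\partial_iL_N\subseteq L_{N+1}$. It *lies over* $\delta_i$, meaning that $\nabla_i(c\xi)=\delta_i(c)\xi+c\nabla_i\xi$ for $c\in k$.

**Lemma 8.** *If $S\subseteq\mathfrak h$ is stable under all $\nabla_i$ and its elements vanish on $E$, then its elements are zero.*

*Proof.* Suppose that $S$ kills $L_N$. For $\xi\in S$ and $x\in L_N$ we have $\xi\partial_ix=\partial_i\xi x-(\nabla_i\xi)x=0$. So $S$ kills $L_{N+1}$. ∎

A *reduction* is a pair $(\mathfrak c,\partial)$, where $\partial$ is a lift and $\mathfrak c\subseteq\mathfrak h$ is a closed subalgebra that is stable under all $\nabla_i$ and contains all $\kappa_{ij}$. We seek a reduction with $\mathfrak c=0$.

**Lemma 9.** *There is a reduction such that the image of $\mathfrak c$ in $\mathfrak h_0$ is nilpotent.*

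*Proof.* Since $k$ is infinite, we can choose $h\in\mathfrak h$ whose image in $\mathfrak h_0$ is regular. Let $T=[h,\cdot\,]$. Take the Fitting decompositions $\mathfrak h_N=\mathfrak c_N\oplus\mathfrak m_N$, with $T$ nilpotent on $\mathfrak c_N$ and invertible on $\mathfrak m_N$. By regularity $\mathfrak c_0$ is a Cartan subalgebra, hence nilpotent.

These decompositions are compatible with restriction. So $\mathfrak h=\mathfrak c\oplus\mathfrak m$, where $\mathfrak c=\{\xi:T^p\xi\to0\}$ is closed and $T$ is bijective on $\mathfrak m$.

Take any lift. Since $T\partial_i\in\mathfrak h$, we may subtract an element of $\mathfrak m$ from $\partial_i$ to arrange that $T\partial_i\in\mathfrak c$.

Let $\eta,\eta'\in\mathfrak c\cup\{\partial_1,\dots,\partial_n\}$ and fix $N$. All the derivations $T^q\eta$ and $T^q\eta'$ map $L_N$ into $L_{N+1}$, and for large $q$ they kill $L_{N+1}$. Therefore
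$$T^p[\eta,\eta']=\sum_q\binom pq[T^q\eta,T^{p-q}\eta']$$
kills $L_N$ for large $p$. Thus $[\eta,\eta']\in\mathfrak c$, and $(\mathfrak c,\partial)$ is a reduction. ∎

We recall how to compute Ext. For left $R$-modules $M$ and $W$, the space $\operatorname{Hom}_k(M,W)$ carries commuting operators
$$(\nabla_i\varphi)(\mu)=\delta_i(\varphi(\mu))-\varphi(\delta_i\mu).\tag{2}$$
Their Koszul (de Rham) complex computes $\operatorname{Ext}^*_R(M,W)$, naturally in $W$. Indeed, the free $R$-module $R\otimes_kM$ has commuting endomorphisms
$$P\otimes\mu\mapsto P\delta_i\otimes\mu-P\otimes\delta_i\mu .$$
Their Koszul complex resolves $M$, because filtering by order gives the Koszul complex of the variables on $M[X_1,\dots,X_n]$. Applying $\operatorname{Hom}_R(-,W)$ gives the assertion.

**Lemma 10.** *Let $(\mathfrak c,\partial)$ be a reduction, and put $\mathfrak c'=\overline{[\mathfrak c,\mathfrak c]}$. Then $M=(\mathfrak c/\mathfrak c')^\vee$ is an $R$-module, and $(\kappa_{ij})$ defines a class in $\operatorname{Ext}^2_R(M,k)$. If this class vanishes, there is a reduction $(\mathfrak c',\partial')$.*

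*Proof.* The $\nabla_i$ act on $V=\mathfrak c/\mathfrak c'$. They commute there, since $[\nabla_i,\nabla_j]=\operatorname{ad}\kappa_{ij}$. The formula
$$(\delta_i\mu)(v)=\delta_i(\mu(v))-\mu(\nabla_iv)$$
makes $M$ an $R$-module. On $V=\operatorname{Hom}_k(M,k)$, the operators $\nabla_i$ then agree with (2).

By the Jacobi identity, $(\kappa_{ij})$ is a 2-cocycle. If its class vanishes, there are $v_i\in\mathfrak c$ with $\kappa_{ij}\equiv\nabla_iv_j-\nabla_jv_i$ modulo $\mathfrak c'$. Put $\partial_i'=\partial_i-v_i$. Bracketing with $\partial'_i$ preserves $\mathfrak c'$, and
$$[\partial_i',\partial_j']=\kappa_{ij}-\nabla_iv_j+\nabla_jv_i+[v_i,v_j]\in\mathfrak c'.\qquad∎$$

Now assume (H). Start from Lemma 9 and apply Lemma 10 repeatedly. Each step replaces the image of $\mathfrak c$ in $\mathfrak h_0$ by its derived algebra. After finitely many steps this image is zero, so $\mathfrak c=0$ by Lemma 8. This proves Theorem 1(a). ∎

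## 4. Proof of Theorem 1(b) and (c)

Write $\mathfrak h_0=\mathfrak s_0\oplus\mathfrak z$, with $\mathfrak s_0$ semisimple and $\mathfrak z$ central. By Levi's theorem we can lift $\mathfrak s_0$ successively to each $\mathfrak h_N$. This gives a subalgebra $\mathfrak s\subseteq\mathfrak h$ mapping isomorphically onto $\mathfrak s_0$.

**Step 1: $\mathfrak s$ has commuting derivations $\epsilon_i$ lying over the $\delta_i$.** Choose a Cartan subalgebra $\mathfrak t\subseteq\mathfrak s$ and a finite Galois extension $k'/k$ splitting it. Let $\mathcal F$ be the set of commuting tuples of derivations of $\mathfrak s\otimes k'$ that lie over the $\delta_i$ and kill all coroots. Differentiating coordinates in a Chevalley basis gives one element $\epsilon\in\mathcal F$.

All $k'$-linear derivations of $\mathfrak s\otimes k'$ are inner, and $\mathfrak t\otimes k'$ is its own centralizer. So $\mathcal F$ consists of the tuples $(\epsilon_i+\operatorname{ad}t_i)$ with $t_i\in\mathfrak t\otimes k'$ and $\epsilon_it_j=\epsilon_jt_i$. It is therefore an affine space over $\mathbb Q$. It is also Galois-stable. The average of a Galois orbit lies in $\mathcal F$ and descends to $\mathfrak s$.

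**Step 2: reduction to the centralizer of $\mathfrak s$.** Complete reducibility in each $\mathfrak h_N$ gives $\mathfrak h=\mathfrak c\oplus\mathfrak m$, where now $\mathfrak c$ is the centralizer of $\mathfrak s$ and $\mathfrak m=\overline{[\mathfrak s,\mathfrak h]}$.

For any lift, $s\mapsto[\partial_i,s]-\epsilon_is$ is a $k$-linear 1-cocycle $\mathfrak s\to\mathfrak h$. By Whitehead's lemma, its image in $\mathfrak h_N$ is $s\mapsto[m_{i,N},s]$ for a unique $m_{i,N}\in[\mathfrak s,\mathfrak h_N]$. By uniqueness these elements are compatible, and define $m_i\in\mathfrak m$.

Replace $\partial_i$ by $\partial_i-m_i$. Then $\nabla_i|_{\mathfrak s}=\epsilon_i$. Hence $\nabla_i$ preserves $\mathfrak c$ and $\mathfrak m$, and $\kappa_{ij}$ centralizes $\mathfrak s$. So $(\mathfrak c,\partial)$ is a reduction, and $\mathfrak c$ maps into $\mathfrak z$.

If $\mathfrak z=0$, Lemma 8 gives $\mathfrak c=0$. This proves (b).

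**Step 3: a single obstruction.** Assume (c). The projection $\rho:\mathfrak h\to\mathfrak c$ commutes with the $\nabla_i$. So $\rho([\mathfrak h,\mathfrak h])$ is stable under them, and it vanishes on $E$. By Lemma 8 it is zero. In particular $\mathfrak c$ is abelian. By Lemma 10, it suffices to show that $[\kappa]=0$ in $\operatorname{Ext}^2_R(M,k)$, where $M=\mathfrak c^\vee$.

The module $M$ is finitely generated. Indeed, the functionals that factor through restriction to $E$ form a finite-dimensional space. The submodule they generate has zero annihilator in $\mathfrak c$ by Lemma 8, so it equals $M$.

Let $U$ be an elementary extension of the $\Delta$-field $K^{\mathrm{alg}}$ with $|U|>|L|$. Normalized traces show that $K$ is pure in $K^{\mathrm{alg}}$, so $k$ is pure in $U$. Resolve $M$ by free modules of finite rank. Being a coboundary then amounts to the solvability of a finite linear system. Hence
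$$\operatorname{Ext}^2_R(M,k)\to\operatorname{Ext}^2_R(M,U)$$
is injective.

**Step 4: the obstruction vanishes over $U$.** By Proposition 7(3), each $\mu\in M$ determines a unique $\omega_\mu\in\Omega_{L/K}$ with $\omega_\mu(\xi)=\mu(\rho\xi)$ for all $\xi\in\mathfrak h$. These values lie in $k$ and vanish on brackets, so $d\omega_\mu=0$. By (1), $\mathcal L_{\partial_i}\omega_\mu=\omega_{\delta_i\mu}$.

Embed $L$ in the algebraically closed field $U$ over $K$, merely as a field. Extend each $\partial_i$ to a derivation of $U$. Put
$$\zeta_i=\partial_i-\delta_i\in\operatorname{Der}(U/K),\qquad v_i(\mu)=\omega_\mu(\zeta_i).$$
Then $v_i\in\operatorname{Hom}_k(M,U)$. Formulas (1) and (2) give
$$(\nabla_iv_j)(\mu)=-\zeta_i(\omega_\mu(\zeta_j))+\omega_\mu([\partial_i,\zeta_j]).$$
Using first $d\omega_\mu=0$ and then $[\partial_i-\zeta_i,\partial_j-\zeta_j]=0$, we obtain
$$(\nabla_iv_j-\nabla_jv_i)(\mu)=\omega_\mu\big([\partial_i,\zeta_j]-[\partial_j,\zeta_i]-[\zeta_i,\zeta_j]\big)=\omega_\mu([\partial_i,\partial_j])=\mu(\kappa_{ij}).$$
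So $[\kappa]$ vanishes over $U$, and hence over $k$. This proves (c). ∎

## 5. Condition (H) and the proof of Theorem 2

Let $W$ be an $R$-module containing $k$ as a submodule, and let $1_W$ be the element $1\in k\subseteq W$. Put
$$k(W)=\operatorname{Frac}\big(\operatorname{Sym}_k(W)/(1_W-1)\big).$$
This is a $\Delta$-field containing $W$. It is purely transcendental over $k$, generated by any lift of a $k$-basis of $W/k$.

**Lemma 11.** *Let $\Delta^*\subseteq\Delta$ omit at most one derivation. If $k$ is injective over $R^*=k[\Delta^*]$, then (H) holds. This applies if $\Delta^*=\emptyset$, or if $(k,\Delta^*)$ is differentially large, for example differentially closed.*

*Proof.* The first assertion is clear if $\Delta^*=\Delta$. Otherwise the Koszul complex for $\Delta$ is the shifted cone of an endomorphism of the complex for $\Delta^*$. This gives an exact sequence
$$\operatorname{Ext}^1_{R^*}(M,k)\to\operatorname{Ext}^2_R(M,k)\to\operatorname{Ext}^2_{R^*}(M,k),$$
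whose outer terms vanish.

If $\Delta^*=\emptyset$, then $R^*$ is a field. Suppose that $k$ is differentially large. By Baer's criterion, we must split each extension $0\to k\to W\to R^*/I\to0$. Let $w$ lift $1$, and let $P_1,\dots,P_s$ generate $I$. The system $P_jy=P_jw$ is defined over $k$ and is solvable in $k(W)$. So it has a solution $y\in k$, and $w-y$ gives a splitting. ∎

**Lemma 12.** *Let $I\subseteq R$ be a left ideal, and let $0\to k\to W\xrightarrow{\pi}I\to0$ be a nonsplit extension. Put $\tilde W=W\oplus\bigoplus_{j\ge0}Rb_j$, with free generators $b_j$. Then $K=k(\tilde W)$ has a $\mathcal D\cup\Delta$-structure with $K^{\mathcal D}=k$ for which some equation on $\mathbb G_a$, and some equation on $\mathrm{GL}_2$, has no PSN extension.*

*Proof.* Define an $R$-linear endomorphism $D$ of $\tilde W$ by $Dw=\pi(w)b_0$ for $w\in W$, and $Db_j=b_{j+1}$. It induces a derivation $D_1$ of $K$ commuting with $\Delta$. Let $D_j=0$ for $j>1$.

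Choose $w_\lambda\in W$ lifting a $k$-basis of $I$, and complete that basis to a basis of $R$ by elements $Q_\nu$. The elements $D^jw_\lambda$ and $D^j(Q_\nu b_0)$, for $j\ge0$, form a $k$-basis of $\tilde W/k$. So $K$ is generated over $k$ by $D_1$-differential indeterminates, and $K^{\mathcal D}=k$.

Consider the integrable equation $D_1y=b_0$, with $D_jy=0$ for $j>1$. Suppose that it has a solution $y$ in a $\mathcal D\cup\Delta$-extension with constants $k$. For $w\in W$, the element $w-\pi(w)y$ is a $\mathcal D$-constant. Thus $w\mapsto w-\pi(w)y$ is an $R$-linear retraction $W\to k$, a contradiction.

For $\mathrm{GL}_2$, take $D_1Y=\begin{pmatrix}0&b_0\\0&0\end{pmatrix}Y$, with $D_jY=0$ for $j>1$. A fundamental matrix has a nonzero constant entry $Y_{2i}$, and then $Y_{1i}/Y_{2i}$ solves the previous equation. ∎

*Proof of Theorem 2.* Theorem 1 gives (1)⇒(2), Fact A gives (2)⇒(3), and (3)⇒(4) is clear. Suppose that (H) fails. By Baer's criterion and dimension shifting, some left ideal $I$ satisfies
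$$\operatorname{Ext}^1_R(I,k)=\operatorname{Ext}^2_R(R/I,k)\ne0.$$
Then (4) fails by Lemma 12. ∎

## 6. Proof of Theorem 3

**Sufficiency.** By Theorem 1, it suffices to construct a PV extension. We use Springer's theorem [Se, III.2.4]: if all finite extensions of $k$ have trivial Brauer group, then every homogeneous space over $k$ receives an equivariant $k$-morphism from a torsor. By Hilbert 90, every homogeneous space of $\mathrm{GL}_m$ then has a $k$-point.

Let $S=K[Y,1/\det Y]$ with $D_jY=a_jY$. Let $X$ be the set of maximal $\mathcal D$-ideals of $\bar S=S\otimes_k\bar k$. The ring $K\otimes_k\bar k$ is a field with constants $\bar k$, so classical PV theory applies [PS, Chapter 1 and Appendix D]. It shows that $\mathrm{GL}_m(\bar k)$ acts transitively on $X$ with algebraic stabilizers. It also shows that each $\mathfrak p\in X$ is prime, and that $\operatorname{Frac}(\bar S/\mathfrak p)$ has constants $\bar k$.

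The group $\operatorname{Gal}(\bar k/k)$ acts compatibly on $X$. Its stabilizers are open, because ideals of $\bar S$ are finitely generated. By Galois descent for the quasi-projective variety $\mathrm{GL}_m/\operatorname{Stab}(\mathfrak p)$, the set $X$ is the set of $\bar k$-points of a homogeneous space over $k$.

Hence some $\mathfrak p\in X$ is Galois-stable, so $\mathfrak p=\mathfrak p_0\otimes\bar k$ for an ideal $\mathfrak p_0\subset S$. The constants of $\operatorname{Frac}(S/\mathfrak p_0)$ lie in $\bar k$ and are Galois-fixed. So this field is a PV extension.

**Necessity.** Condition (H) is necessary by Lemma 12, as in the proof of Theorem 2. Suppose that $B$ is a central division algebra of degree $d>1$ over a finite extension $k'/k$. Let $Z$ be the Weil restriction to $k$ of its Severi–Brauer variety. It is geometrically integral.

Choose a transcendence basis $x$ of its function field $k(Z)$. Let $k\langle x\rangle$ be the field generated by $x$ as $\mathcal D\cup\Delta$-indeterminates, and put
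$$K=k(Z)\otimes_{k(x)}k\langle x\rangle .$$
This field is purely transcendental over $k(Z)$ and finite over $k\langle x\rangle$. The derivations extend uniquely to it. Its $\mathcal D$-constants are algebraic over $k$, hence equal to $k$.

The field $K'=k'\otimes_kK$ splits $B$, so $B\otimes_kK\cong M_d(K')$. Under this isomorphism, $1\otimes D_j$ becomes $D_j-\operatorname{ad}A_j$ for a traceless matrix $A_j$. These derivations commute, so $D_iA_j-D_jA_i-[A_i,A_j]$ is central. It is also traceless, hence zero.

Thus the operators $D_j-A_j$ define an integrable system on $(K')^d$. It has rank $d[k':k]$ over $K$ and commutes with $B$. In a PPV extension, its solution space would be a nonzero $B$-module of $k$-dimension $d[k':k]<\dim_kB$. This is impossible. ∎

## 7. Proof of Theorem 5

### Part 1

Let $\delta_i=\partial/\partial t_i$. Put $s_1=t_1$, and $s_i=t_i-t_1$ for $i>1$. Let
$$A=\delta_1+\dots+\delta_n=\partial/\partial s_1,\qquad B=\delta_2=\partial/\partial s_2,\qquad f=1/(s_1s_2).$$
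Then $f\notin Ak+Bk$. To see this, take a normalized trace to $\mathbb Q(s_1,\dots,s_n)$, and compare coefficients of $s_1^{-1}s_2^{-1}$ in $\mathbb Q(s_3,\dots,s_n)((s_1))((s_2))$.

The relations between the generators of $I=RA+RB$ are generated by $AB=BA$. So
$$W=(k\oplus Rw_1\oplus Rw_2)/R(Aw_2-Bw_1-f)$$
is an extension of $I$ by $k$, via $w_1\mapsto A$ and $w_2\mapsto B$. It is nonsplit because $f\notin Ak+Bk$. Lemma 12 gives $K$ and the required equations.

Let $\Delta'$ omit exactly one derivation, and let $R'=k[\Delta']$. Then $R=\bigoplus_{j\ge0}R'A^j$ and $I=RA\oplus R'B$ are free over $R'$. So $\tilde W/k$ is free over $R'$, and $K$ is generated over $k$ by $\Delta'$-differential indeterminates.

The derivations are independent on $k$, so no nonzero $\Delta'$-polynomial vanishes identically on $k$ [K, Chapter II, §6]. Specializing the indeterminates shows that $(k,\Delta')$ is e.c. in $(K,\Delta')$. The same then holds for smaller $\Delta'$. ∎

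This also answers the question in [LN, Remark 3.9] negatively. The $D_1$-differential closure of this $K$ has constants $k$ and contains a solution of $D_1y=b_0$. So $\delta_1,\dots,\delta_n$ cannot be extended to it so as to commute with $D_1$ and with each other.

### Part 2

Let $V=\mathbb C^4$ and $\sigma=e_1\wedge e_2+e_3\wedge e_4$. Let $Q$ be the unipotent group with two-step nilpotent Lie algebra
$$\mathfrak q=V\oplus(\Lambda^2V/\mathbb C\sigma),\qquad [v,v']=v\wedge v'.$$
Use exponential coordinates $t_1,t_2,z_1,\dots,z_7$, where $t_1,t_2$ are dual to $e_1,e_2$. Let $G$ be the kernel of the homomorphism $(t_1,t_2):Q\to\mathbb G_a^2$.

Let $F=\mathbb C(t_1,t_2)\langle z_1,\dots,z_7\rangle$. Here $D=0$ and $\delta_i=\partial/\partial t_i$ on $\mathbb C(t_1,t_2)$, and the $z_l$ are $\{D,\delta_1,\delta_2\}$-indeterminates. Put $g=(t,z)\in Q(F)$. Right translation of $g$ defines an action of $Q(\mathbb C)$ on $F$ by differential automorphisms. Let $K$ be the fixed field. Since $F^D=\mathbb C(t_1,t_2)$, we have $K^D=\mathbb C$.

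**Nonexistence.** The elements $a=(Dg)g^{-1}$ and $b_i=(\delta_ig)g^{-1}$ lie in $\mathfrak q\otimes K$, and $a\in\operatorname{Lie}(G)\otimes K$. In a faithful representation, the operators $D-a$, $\delta_1-b_1$ and $\delta_2-b_2$ commute.

Suppose that $\alpha\in G(L)$ satisfies $D\alpha=a\alpha$, where $L$ is a differential extension of $K$ with $L^D=\mathbb C$. Conjugating by $\alpha^{-1}$ gives commuting operators $D$, $\delta_1-c_1$ and $\delta_2-c_2$, with $c_i\in\mathfrak q\otimes L$. Thus $c_i\in\mathfrak q$ and $[c_1,c_2]=0$.

The matrix $(dt_j(c_i))=(dt_j(b_i))$ is the identity. So the images of $c_1,c_2$ in $V$ are independent, and their wedge product is a nonzero multiple of $\sigma$. This is impossible, since $\sigma$ is indecomposable.

**Purity.** It suffices to show that $1\notin\delta_1K+\delta_2K$. For then some linear form on $K/(\delta_1K+\delta_2K)$ sends $1$ to $1$, and gives an $R$-linear retraction $K\to\mathbb C$. We use a standard argument from the variational bicomplex.

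Suppose that $1=\delta_1\beta_2-\delta_2\beta_1$ with $\beta_i\in K$. Write
$$\Omega_{F/\mathbb C}=C\oplus F\,dt_1\oplus F\,dt_2,$$
where $C$ consists of the forms vanishing on $\delta_1$ and $\delta_2$. Under the operators $\mathcal L_i=\mathcal L_{\delta_i}$, the space $C\cong\Omega_{F/\mathbb C(t_1,t_2)}$ is a free $F[\Delta]$-module. Filtering by order shows two things. The Koszul complex of $\mathcal L_1,\mathcal L_2$ on $C$ is exact in degrees $0$ and $1$. Also $\mathcal L_1$ is injective on $C\otimes_FC$, since its symbol is multiplication by $X_1+X_1'$.

Let $\theta_i$ be the $C$-component of $d\beta_i$. Then $\mathcal L_1\theta_2=\mathcal L_2\theta_1$, so $\theta_i=\mathcal L_i\theta$ for a unique $\theta\in C$. By uniqueness, the form
$$\Theta=\theta+\beta_1dt_1+\beta_2dt_2$$
is $Q(\mathbb C)$-invariant. The closed form
$$\Xi=d\Theta-dt_1\wedge dt_2=d\theta+\theta_1\wedge dt_1+\theta_2\wedge dt_2$$
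has zero contraction with each $\delta_i$. So $\Xi\in\Lambda^2C$ and $\mathcal L_1\Xi=0$. Hence $\Xi=0$.

Let $\mathfrak q$ act on $F$ by derivations. Invariance of $\Theta$ and (1) give $d\Theta(\xi,\xi')=\Theta([\xi,\xi'])$ for $\xi,\xi'\in\mathfrak q$. Evaluating $dt_1\wedge dt_2=d\Theta$ on $\sigma$ yields
$$1=\Theta([e_1,e_2]+[e_3,e_4])=0,$$
a contradiction. ∎

### Part 3

Let $u$ be transcendental over $k$, with $Du=1$ and $\delta u=1/t$. Then $K=k(u)$ has $D$-constants $k$. Consider $Dy=1$ on $G=\{y:\delta y=0\}$. For any solution $y\in G$, the element $u-y$ is a $D$-constant with $\delta(u-y)=1/t$. No such element lies in $k$. ∎

## 8. Differential algebraic groups

Let $G$ be a $\Delta$-algebraic subgroup of an algebraic group $\mathbf G$, both defined over $k$. An equation on $G$ is an equation $(\star)$ on $\mathbf G$ that has a solution in $G$ over some extension. A PSN extension for it must be generated by a solution in $G$.

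**Proposition 13.** *Suppose that every left coset of $G$ in $\mathbf G$ that is defined over $k$ has a $k$-point. This holds, for example, if all $\Delta$-algebraic $G$-torsors over $k$ are trivial. Then a PSN extension for the equation on $\mathbf G$ is also one for the equation on $G$. Consequently, under any of (a), (b), (c), the equation on $G$ has a PSN extension whenever $k$ is e.c. in $K$ as a field.*

*Proof.* Embed the PSN extension $L=K\langle\alpha\rangle_\Delta$ in a universal $\mathcal D\cup\Delta$-field $\mathcal U$. Any two solutions differ by right multiplication by an element of $\mathbf G(\mathcal U^{\mathcal D})$. Hence
$$\{c\in\mathbf G(\mathcal U^{\mathcal D}):\alpha c\in G\}$$
is a left coset of $G(\mathcal U^{\mathcal D})$.

It is definable over $L$. By [LN, Fact 2.1], an $L$-definable set of $\mathcal D$-constants is definable in $(\mathcal U^{\mathcal D},\Delta)$ over $L^{\mathcal D}=k$. So the coset has a $k$-point $c$. The solution $\alpha c\in G(L)$ generates $L$. ∎
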